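\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Keum's rationality criterion]
{A short proof of Keum's rationality criterion for projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum's criterion says that a complex projective surface $S$ with quotient
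singularities and $b_2(S)=1$ is rational, provided that its smooth part has
trivial first homology and each singular point is resolved by at most 3 curves.

We give a short proof, in which the orbifold Bogomolov--Miyaoka--Yau inequality
is written as a sum of local terms, only one of which can be positive.
\end{abstract}
\maketitle

\section{Introduction}

The following problem comes from Koll\'ar's work on five-dimensional Seifert
bundles (\cite{Ko05} 4.17, see also \cite{Ko08} Section 4). We write $S^0$ for
the smooth part of a surface $S$.

\begin{conjecture}\label{con}
A projective surface $S$ with quotient singularities is rational whenever
$H^2(S,\bbQ)\cong\bbQ$ and $\pi_1(S^0)=\{1\}$.
\end{conjecture}

The purpose of this note is to simplify the proof of the partial solution found
by J. Keum (\cite{Ke} Theorem 1.2):

\begin{theorem}\label{main}
Let $f:S'\to S$ be the minimal resolution of a projective surface with quotient
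singularities. Suppose that
\begin{itemize}
\item[(1)] $H^2(S,\bbQ)\cong\bbQ$,
\item[(2)] $H_1(S^0,\bbZ)=0$,
\item[(3)] at most $3$ irreducible curves lie over each singular point of $S$.
\end{itemize}
Then $S$ is a rational surface.
\end{theorem}

The only earlier proof we know of is the one in \cite{Ke}. It reaches Miyaoka's
inequality through the classification of surfaces and the theory of logarithmic
Kodaira dimension. It then bounds the number of singular points, estimates the
singularities of each length separately, and goes through eleven cases according
to $c_2(S')$, most of them subdivided by the number of singular points.

These steps can be avoided by sharing out the global term $K_{S'}^2$ among the
singular points. The inequality then reads $\sum_p\delta_p\ge 0$, where
$\delta_p$ depends only on the singularity $p$, and $c_2(S')$ no longer appears.
Under condition (3), $\delta_p$ is positive only for $A_3$, and that value is
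too small to offset any negative term that can occur together with it. Three
types of singularity remain, each occurring at most once, and a determinant
excludes them.

The ingredients themselves are known. The plan of combining Miyaoka's inequality
with the two lattice conditions in Lemma \ref{lattice} is Keum's, and the
coprimality condition goes back to Koll\'ar \cite{Ko05}. The formula for $D_p^2$
behind Lemma \ref{formula} is in Looijenga--Wahl (\cite{LW} Proposition 5.9).
Hwang and Keum combined it with the same inequality to study surfaces with five
singular points (\cite{HK} Lemma 3.6 and Proposition 4.1). We prove all the
lemmas we use. Beyond textbook facts we quote two results, both of which
\cite{Ke} also quotes: the orbifold inequality and a theorem of Prasad and
Yeung. The second is needed only for non-singular $S$, where it is equivalent to
Theorem \ref{main}, and we do not simplify its proof.

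All surfaces are defined over $\bbC$.

\section{Preliminaries}

Let $f:S'\to S$ be the minimal resolution of a projective surface with quotient
singularities. For $p\in\Sing(S)$, let $G_p$ be the local fundamental group and
$E_p=f^{-1}(p)$ the reduced exceptional divisor. It is a tree of $l_p$ smooth
rational curves with negative definite intersection matrix. We denote by $d_p$
the absolute value of the determinant of this matrix. Write
\begin{equation}\label{K}
f^*K_S=K_{S'}+\sum_p D_p,
\end{equation}
with $D_p$ a $\bbQ$-divisor supported on $E_p$.

Here are the two quoted results. For this form of the first, see \cite{Ko08}
Theorem 1 or \cite{HK} Theorem 3.1.

\begin{theorem}[\cite{Sa}, \cite{Mi}, \cite{KNS}, \cite{Me}]\label{bmy}
If $S$ is a projective surface with quotient singularities and $K_S$ is nef,
then
$$K_S^2\le 3\eorb(S),\quad\text{where}\quad
\eorb(S):=e(S)-\sum_{p}\Big(1-\frac{1}{|G_p|}\Big).$$
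\end{theorem}

\begin{theorem}[\cite{PY} Theorem 10.1, completed by \cite{CS}]\label{fpp}
A non-singular projective surface with the Betti numbers of $\bbC\bbP^2$ and
with trivial first integral homology group is isomorphic to $\bbC\bbP^2$.
\end{theorem}

What we need from conditions (1) and (2) follows from one exact sequence. Parts
(b) and (c) below are Lemma 3.4 of \cite{Ke}, and the argument for (c) is that
of \cite{HK} Lemma 3.3.

\begin{lemma}\label{lattice}
Suppose that $H^2(S,\bbQ)\cong\bbQ$ and $H_1(S^0,\bbZ)=0$. Then
\begin{itemize}
\item[(a)] $q(S')=0$, $e(S)=3$ and $K_S^2=9-\sum_p(l_p+D_p^2)$,
\item[(b)] the integers $d_p$ are pairwise coprime,
\item[(c)] $|K_S^2|\prod_p d_p$ is the square of an integer.
\end{itemize}
\end{lemma}

\begin{proof}
We use integer coefficients. Let $C_1,\dots,C_L$ be the components of
$E=\bigcup E_p$, so that $L=\sum l_p$. Then $H^1(E)=H^3(E)=0$,
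$H^2(E)=\bbZ^L$ and $H^2(S',E)\cong H^2(S)$. By Lefschetz duality,
$H^3(S',E)\cong H_1(S^0)=0$. The cohomology sequence of $(S',E)$ therefore gives
$H^3(S')=0$ and an exact sequence
$$0\to H^2(S)\to H^2(S')\xrightarrow{\ r\ }\bbZ^L\to 0,\qquad
r(x)=(x\cdot C_1,\dots,x\cdot C_L).$$
By Poincar\'e duality $H_1(S')=0$. Hence $q(S')=0$, and $\Lambda:=H^2(S')$ is a
unimodular lattice of rank $L+1$.

(a) The $C_i$ and an ample class span $\Lambda\otimes\bbQ$, so $p_g(S')=0$. As
$e(S')=L+3$, we get $e(S)=e(S')-L=3$, and $K_{S'}^2=9-L$ by Noether's formula.
Finally $K_S^2=K_{S'}^2-\sum D_p^2$ by \eqref{K}.

(b) Choose $x_1,\dots,x_L\in\Lambda$ which $r$ maps to the standard basis. Then
$x\mapsto\sum(x\cdot x_i)C_i$ is a projection of $\Lambda$ onto
$\calR:=\bigoplus\bbZ C_i$, so $\Lambda/\calR\cong\bbZ$. Its quotient
$\bbZ^L/r(\calR)$ is thus cyclic. This quotient is the cokernel of the matrix
$(C_i\cdot C_j)$, which is a direct sum of groups of orders $d_p$.

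(c) Since $\Lambda$ is unimodular of rank $L+1$, the Gram determinant of
$K_{S'},C_1,\dots,C_L$ is a square up to sign. By \eqref{K} it does not change
when $K_{S'}$ is replaced by $f^*K_S$, which is orthogonal to every $C_i$. So it
equals $\pm K_S^2\prod d_p$.
\end{proof}

\section{Proof of Main Theorem}

For each singular point $p$, put
\begin{equation}\label{delta}
\delta_p:=l_p+D_p^2-3+\frac{3}{|G_p|}.
\end{equation}
Under conditions (1) and (2), Lemma \ref{lattice}(a) gives
\begin{equation}\label{sum}
3\eorb(S)-K_S^2=\sum_p\delta_p.
\end{equation}

We say that $p$ has \emph{type} $(n_1,\dots,n_l)$ if $E_p=E_1+\dots+E_l$ is a
string with $E_j^2=-n_j\le-2$. A type is identified with its reverse. Such a
point is a cyclic quotient singularity with $|G_p|=d_p$ (\cite{BHPV} III.5). A
tree with at most 3 vertices is a string, so under condition (3) all singular
points are of this kind.

\begin{lemma}\label{formula}
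Let $p$ have type $(n_1,\dots,n_l)$. Let $u,v\ge 1$ be the minors of
$A=(-E_i\cdot E_j)$ obtained by omitting $E_1$ and $E_l$ respectively, with
$u=v=1$ if $l=1$. Then
$$\delta_p=3l-1-\sum n_j-\frac{u+v-1}{d_p}.$$
\end{lemma}

\begin{proof}
Let $F=E_p-D_p$. By adjunction, $F\cdot E_j=(K_{S'}+E_p)\cdot E_j$ equals $-2$
plus the number of neighbours of $E_j$. So $F\cdot E_p=-2$, and $F$ has
coefficient vector $A^{-1}(e_1+e_l)$, where $e_1,\dots,e_l$ is the standard
basis. By Cramer's rule the entries $(1,1)$, $(l,l)$, $(1,l)$ of $A^{-1}$ are
$u/d_p$, $v/d_p$, $1/d_p$. Hence $F^2=-(u+v+2)/d_p$, and
$$D_p^2=E_p^2-2F\cdot E_p+F^2=\Big(2l-2-\sum n_j\Big)+4-\frac{u+v+2}{d_p}.$$
Now substitute in \eqref{delta}.
\end{proof}

\begin{lemma}\label{sign}
We have $\delta_p=\frac34$ for the type $(2,2,2)$, and $\delta_p=0$ for the
types $(2,2)$ and $(2,2,3)$. Every other type with $l\le 3$ has $\delta_p<0$,
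and even $\delta_p<-\frac34$ if $d_p$ is odd.
\end{lemma}

\begin{proof}
If $\sum n_j\ge 3l$, then $\delta_p<-1$ by Lemma \ref{formula}. The types with
$l\le 3$ and $\sum n_j<3l$ are the following, written without commas.
$$
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|cc|ccccccc}
\text{type}&2&22&23&222&223&232&224&242&323&233\\ \hline
d_p&2&3&5&4&7&8&10&12&12&13\\
u+v&2&4&5&6&8&10&10&14&10&13\\
\delta_p&-\frac12&0&-\frac45&\frac34&0&-\frac18&-\frac9{10}&-\frac{13}{12}&
-\frac34&-\frac{12}{13}
\end{array}
$$
The assertions hold in each column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ is not rational. Since $q(S')=0$, Castelnuovo's criterion gives
an effective divisor in $|2K_{S'}|$. Pushing it down to $S$, we see that
$K_S\cdot H\ge 0$ for an ample divisor $H$. By (1), $K_S$ is numerically a
multiple of $H$, so it is nef. Theorem \ref{bmy} and \eqref{sum} now give
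$$\sum_p\delta_p\ge 0.$$

We claim that no term of this sum is negative. If $S$ has no point of type
$(2,2,2)$, then no term is positive by Lemma \ref{sign}, and the claim follows.
If $S$ has such a point, that point has $d_p=4$ and contributes $\frac34$. All
the other points then have odd $d_p$ by Lemma \ref{lattice}(b), so each
contributes either $0$ or less than $-\frac34$. The claim follows again.

Thus every singular point has type $(2,2)$, $(2,2,2)$ or $(2,2,3)$. These types
have $d_p=3,4,7$, and $l_p+D_p^2=2,3,\frac{18}{7}$ by \eqref{delta}. Let $a,b,c$
be the numbers of points of the three types. By Lemma \ref{lattice} we have
$a,b,c\in\{0,1\}$, and
$$K_S^2\prod_p d_p=3^a\,4^b\,7^c\,\Big(9-2a-3b-\frac{18}{7}c\Big)$$
is a square. For $(a,b,c)\ne(0,0,0)$ the values of this expression are
$$21,\quad 24,\quad 45,\quad 48,\quad 93,\quad 96,\quad 120,$$
and none is a square. So $S$ is non-singular. Then $S\cong\bbC\bbP^2$ by Theorem
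\ref{fpp}, a contradiction.
\end{proof}

Since $\pi_1(S^0)=\{1\}$ implies $H_1(S^0,\bbZ)=0$, we recover:

\begin{corollary}[\cite{Ke}]
Conjecture \ref{con} is true for surfaces with $l_p\le 3$ at every singular
point.
\end{corollary}

\section{Examples and Further Discussion}

\begin{example}
Examples 4.1 and 4.2 of \cite{Ke} are non-rational surfaces which satisfy
conditions (1) and (3). The first has three points of type $(2,2)$ and one of
type $(2,2,3)$, and the second has three points of type $(2,2,3)$. On both,
every $\delta_p$ vanishes and $K_S^2\prod d_p$ is a square, namely $81$ and
$441$. So the inequality and the square condition would not suffice without
Lemma \ref{lattice}(b).
\end{example}

Since our argument never bounds $c_2(S')$, it also allows certain strings of
arbitrary length.

\begin{proposition}
Theorem \ref{main} remains true if $(3)$ is weakened as follows: each singular
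point $p$ either has $l_p\le 3$, or has a type $(n_1,\dots,n_l)$ with
$\sum n_j\ge 3l$.
\end{proposition}

\begin{proof}
Condition (3) was used only through Lemma \ref{sign}. The additional types have
$\delta_p<-1$ by Lemma \ref{formula}, so the last assertion of Lemma \ref{sign}
holds for them too.
\end{proof}

\begin{remark}
The method does not cover all strings of length 4. A single point of type
$(2,2,2,2)$ gives $\delta_p=\frac85$ and $K_S^2\,d_p=25$, so it passes every
test used above. This is the case $A_4$ singled out at the end of \cite{Ke}. For
further restrictions on surfaces satisfying (1) and (2), obtained from smooth
4-manifold topology, see Jo, Park and Park \cite{JPP1}, \cite{JPP2}.
\end{remark}

\end{document}
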